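\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\SU{{\rm SU}}
\newcommand\U{{\rm U}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frk{{\mathfrak k}}
\newcommand\frn{{\mathfrak n}}
\newcommand\hol{\mathfrak{hol}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}

\begin{abstract}
Andrada and Villacampa showed that the Bismut holonomy group of a Vaisman manifold $M^{2n}$ lies in $\U(n-1)$, and determined it for solvmanifolds and Hopf manifolds. We give shorter proofs. The reduction follows from the fact that an interior product has square zero. On Hopf manifolds with $n\geq 3$, every element of $\U(n-1)$ is obtained by parallel transport around $n-1$ circles, with no use of curvature. Solvmanifolds are treated without their structure theory, and Oeljeklaus-Toma manifolds by a commutator argument valid in all dimensions.
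\end{abstract}

\title[Bismut holonomy of Vaisman manifolds]{Bismut holonomy of Vaisman manifolds: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}

Every Hermitian manifold $(M^{2n},J,g)$ carries exactly one connection that preserves $J$ and $g$ and has a $3$-form as its torsion. This is the Bismut connection $\nabla^b$ \cite{Bis,Ga}. Its holonomy group $\Hol^b(M)$ is a subgroup of $\U(n)$, and one would like to know which metrics make it smaller.

Andrada and Villacampa \cite{AV} considered this question for \textit{locally conformally K\"ahler} (LCK) metrics, that is, when the fundamental form satisfies $d\omega=\theta\wedge\omega$ with $\theta$ closed. Such a metric is called \textit{Vaisman} if $\theta$ is non-zero and parallel for the Levi-Civita connection. Their main theorem states that $\Hol^b(M)\subseteq\U(n-1)$ on every Vaisman manifold, and that the Bismut torsion is parallel. They showed that the bound is attained by classical Hopf manifolds with $n\geq 3$, that the group is one-dimensional for Vaisman solvmanifolds, and that it is all of $\U(n)$ for the (non-Vaisman) LCK Oeljeklaus-Toma manifolds.

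These results have since been extended in several directions. Zhao and Zheng \cite{ZZ1,ZZ2} obtained the reduction for non-balanced metrics with parallel Bismut torsion, and recovered the parallelism of the torsion of a Vaisman metric by a computation in unitary frames. Moroianu and Perri \cite{MP} proved that the reduction characterizes Vaisman metrics among compact LCK ones. For Hopf manifolds, Ni and Zheng \cite[Appendix]{NZ} showed that the Bismut curvature is parallel, and they refer to \cite{AV} for the holonomy group. Two general theories also bear on this example. Moroianu and Schwahn \cite[\S 7.2]{MS} compare the holonomy of the Friedrich-Ivanov connection \cite{FI} of a Sasakian manifold with that of its K\"ahler base. Barbaro and Pediconi \cite{BP} describe the Bismut holonomy algebra as an isotropy algebra when torsion and curvature are both parallel.

Our aim is to prove the main theorem of \cite{AV}, together with its three holonomy computations, as directly as possible. No result of \cite{AV} or of the later papers is used.

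The proof of the reduction in \cite{AV} is already short: one computes the torsion form $c$ and expands $c(A,\cdot,\cdot)$, where $A$ is dual to $\theta$, to find that the terms cancel. In \cite{MP} the same cancellation is read off from an explicit formula for $\nabla^b$. Our proof rests on this vanishing too, but it needs neither formula nor expansion. The form $d\omega$ is itself a contraction with $JA$, so a second contraction kills it.

The saving is much larger for the explicit groups, which take up most of \cite{AV}. For Hopf manifolds, the argument there computes the whole curvature tensor in a global frame and then inverts matrices of orders $\binom n2$ and $\binom{n-1}2$. We solve the parallel transport equation along one circle and apply the spectral theorem. This avoids curvature, the Ambrose-Singer theorem and the theory of submersions or homogeneous spaces, and it removes the assumption in \cite{AV} that the dilation factor is real and positive. For solvmanifolds, \cite{AV} relies on the structure theorem of Andrada and Origlia \cite{AO}, and through it on Hano's theorem \cite{Hano}. We use instead two traces and an elementary fact about scalar curvature. For Oeljeklaus-Toma manifolds, a commutator argument replaces the proof that $n^2$ explicit operators are linearly independent, as well as the separate treatment of low dimensions.

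Section \ref{prelim} fixes notation and states the classical results we need. The main theorem is proved in Section \ref{reduction} (Theorem \ref{main} and Corollary \ref{torsion}). Sections \ref{solv}, \ref{hopf} and \ref{OT}, which are independent of each other, deal with solvmanifolds, Hopf manifolds and Oeljeklaus-Toma manifolds, respectively.

Throughout, manifolds are connected and Hermitian manifolds have real dimension $2n\geq 4$.

\section{Preliminaries on holonomy and the Bismut connection}\label{prelim}

Let $(M,J,g)$ be a Hermitian manifold, with fundamental form $\omega=g(J\cdot,\cdot)$ and Levi-Civita connection $\nabla^g$. The Bismut connection and its torsion $3$-form are
\begin{equation}\label{bismut}
\begin{aligned}
g(\nabla^b_XY,Z)&=g(\nabla^g_XY,Z)+\tfrac12\,c(X,Y,Z),\\
c(X,Y,Z)&=d\omega(JX,JY,JZ).
\end{aligned}
\end{equation}
Thus $\nabla^b=\nabla^g+\frac12T^b$, where the torsion $T^b$ satisfies $g(T^b(X,Y),Z)=c(X,Y,Z)$. We regard each tangent space as a complex vector space, with $i$ acting as $J$. It carries the Hermitian product
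\[ h(X,Y)=g(X,Y)+i\,g(X,JY), \]
which is complex linear in $X$.

The group $\Hol^b(M)$ consists of the parallel transports around the loops based at a point $p$. It lies in the unitary group $\U(n)$ of $(T_pM,h)$, because $\nabla^bg=0$ and $\nabla^bJ=0$. By $\U(n-1)\subset\U(n)$ we mean the stabilizer of a non-zero vector. We write $\hol^b$ for the Lie algebra of $\Hol^b(M)$, and $R^b(X,Y)=[\nabla^b_X,\nabla^b_Y]-\nabla^b_{[X,Y]}$ for the curvature.

The next two results are needed only for the solvable Lie groups of Sections \ref{solv} and \ref{OT}.

\begin{theorem}[\cite{AS}]\label{AS}
The algebra $\hol^b$ is spanned by the operators $P_\sigma^{-1}R^b(x,y)P_\sigma$, where $P_\sigma$ is the parallel transport along a path $\sigma$ from $p$ to any point $q$, and $x,y\in T_qM$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{Mi}}]\label{milnor}
A left invariant Riemannian metric on a solvable Lie group is flat or has negative scalar curvature.
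\end{theorem}

We recall that the latter is an induction on the dimension. Take an ideal of codimension one with unit normal $a$, and let $S$ be the symmetric part of $\ad_a$ on this ideal. The scalar curvature equals that of the ideal minus $\tr(S^2)+(\tr S)^2$, and if $S=0$ the metric splits off a line locally.

\section{Reduction of the Bismut holonomy on Vaisman manifolds}\label{reduction}

Let $(M^{2n},J,g)$ be an LCK manifold, so that $d\omega=\theta\wedge\omega$, and define the vector field $A$ by $\theta=g(A,\cdot)$.

\subsection{Proof of the main theorem}

\begin{theorem}\label{main}
On an LCK manifold, $\nabla^bA=\nabla^gA$. If the manifold is Vaisman, then $\Hol^b(M)\subseteq\U(n-1)$.
\end{theorem}

\begin{proof}
Since $\theta=-\iota_{JA}\,\omega$, we have
\[ d\omega=-\tfrac12\,\iota_{JA}(\omega\wedge\omega), \]
and $\iota_{JA}\circ\iota_{JA}=0$ gives $\iota_{JA}\,d\omega=0$. By \eqref{bismut}, this says that $\nabla^bA=\nabla^gA$. On a Vaisman manifold $A$ is therefore a non-zero $\nabla^b$-parallel field, and the holonomy group fixes $A_p$.
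\end{proof}

\begin{corollary}\label{torsion}
On an LCK manifold the conditions $\nabla^g\theta=0$, $\nabla^b\theta=0$ and $\nabla^bc=0$ are equivalent. In particular, a Vaisman manifold has parallel Bismut torsion.
\end{corollary}

\begin{proof}
The first two are equivalent by Theorem \ref{main}. As $J$ and $\omega$ are parallel, $\nabla^bc=0$ holds exactly when $\nabla^b_X(d\omega)=(\nabla^b_X\theta)\wedge\omega$ vanishes for all $X$. For $n\geq2$, multiplication by $\omega$ is injective on $1$-forms.
\end{proof}

\begin{remark}
Neither proof uses compactness or $d\theta=0$. As noted in \cite{AV}, the equivalence of the first two conditions is mentioned by Schoemann \cite{Sc}.
\end{remark}

\subsection{Explicit formulas for $\nabla^b$}
The examples require an expression for the connection. Put $\eta=g(JA,\cdot)=-\theta\circ J$. Locally $\theta=df$ and $e^{-f}g$ is K\"ahler; let $D$ be its Levi-Civita connection. The usual rule for a conformal change reads
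\begin{equation}\label{conf-g}
\nabla^g_XY=D_XY+\tfrac12\big(g(A,X)Y+g(Y,A)X-g(Y,X)A\big).
\end{equation}
The Bismut connection is obtained by writing $h$ in place of $g$. This is a convenient way to arrange the known torsion formula \eqref{T}, which appears in \cite{AV}.

\begin{lemma}
On an LCK manifold we have $c=-\eta\wedge\omega$ and
\begin{align}
T^b(X,Y)&=-\eta(X)JY+\eta(Y)JX-\omega(X,Y)JA,\label{T}\\
\nabla^b_XY&=D_XY+\tfrac12\big(h(A,X)Y+h(Y,A)X-h(Y,X)A\big).\label{conf-b}
\end{align}
\end{lemma}

\begin{proof}
As $\omega$ is $J$-invariant, \eqref{bismut} gives $c=(\theta\circ J)\wedge\omega=-\eta\wedge\omega$, and raising an index gives \eqref{T}. The imaginary parts of $h(A,X)$, $h(Y,A)$ and $h(Y,X)$ are $-\eta(X)$, $\eta(Y)$ and $\omega(X,Y)$. So \eqref{conf-b} is \eqref{conf-g} plus one half of \eqref{T}.
\end{proof}

\section{Bismut holonomy of Vaisman solvmanifolds}\label{solv}

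A \textit{Vaisman solvmanifold} is a quotient $M=\Gamma\backslash G$, where $G$ is a simply connected solvable Lie group with a left invariant Vaisman structure and $\Gamma$ is a co-compact discrete subgroup. The existence of $\Gamma$ forces the Lie algebra $\frg$ to be unimodular, that is, $\tr\ad_x=0$ for all $x\in\frg$ \cite{Mi}. We rescale $g$ so that $|A|=1$, which does not change $\nabla^b$.

Let $\frk=\{A,JA\}^\perp\subset\frg$. Let $\varphi$ be the endomorphism equal to $J$ on $\frk$ and to $0$ on $A$ and $JA$. It is $\nabla^b$-parallel by Theorem \ref{main}. Put $\omega_0=g(\varphi\cdot,\cdot)=\omega-\theta\wedge\eta$ and
\[ L_x=\nabla^b_x+\eta(x)\varphi,\qquad x\in\frg. \]
This is the analogue of the Tanaka-Webster connection of Sasakian geometry. Each $L_x$ is a skew-symmetric endomorphism of $\frg$ that commutes with $J$ and $\varphi$ and kills $A$ and $JA$. Since $c=-\eta\wedge\omega_0$, the torsion is $T^b(x,y)=-\eta(x)\varphi y+\eta(y)\varphi x-\omega_0(x,y)JA$. Equivalently,
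\begin{equation}\label{bracket}
[x,y]=L_xy-L_yx+\omega_0(x,y)JA.
\end{equation}

The fact that $JA$ is central, and the idea of deducing it from $JA\in[\frg,\frg]$, come from the work of Andrada and Origlia \cite{AO15,AO}.

\begin{lemma}\label{central}
For any orthonormal basis $\{e_k\}$ of $\frg$, we have $\sum_k[e_k,Je_k]=(2n-2)JA$. Moreover, $\ad_{JA}=L_{JA}=0$.
\end{lemma}

\begin{proof}
By \eqref{bracket}, $0=\tr\ad_x=g(x,\sum_kL_{e_k}e_k)$ for all $x$. So $\sum_kL_{e_k}e_k=0$, and likewise for the basis $\{Je_k\}$. Using \eqref{bracket} again,
\[ \sum_k[e_k,Je_k]=J\sum_k\big(L_{e_k}e_k+L_{Je_k}Je_k\big)+(2n-2)JA=(2n-2)JA. \]
Hence $JA\in[\frg,\frg]$, and $\ad_{JA}$ is nilpotent by Lie's theorem. By \eqref{bracket} it equals $L_{JA}$, which is skew-symmetric, so it vanishes.
\end{proof}

\begin{lemma}\label{flat}
$[L_x,L_y]=L_{[x,y]}$ for all $x,y\in\frg$.
\end{lemma}

\begin{proof}
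By Lemma \ref{central}, $L$ descends to the solvable Lie algebra $\frg/\R JA$, which we identify with $\R A\oplus\frk$. There it is metric and, by \eqref{bracket}, torsion-free. So it is the Levi-Civita connection, and we must show that its curvature $R(x,y)=[L_x,L_y]-L_{[x,y]}$ vanishes.

Since $A$ and $J|_\frk$ are parallel, this metric is locally the product of a line and a K\"ahler metric. Its scalar curvature is therefore $\frac12\sum_k\tr\big(JR(e_k,Je_k)\big)$, summed over an orthonormal basis of $\frk$. Now $\tr(J[L_x,L_y])=\tr[JL_x,L_y]=0$. Also $\sum_kL_{[e_k,Je_k]}=(2n-2)L_{JA}=0$ by Lemma \ref{central}, since $[A,JA]=0$. The scalar curvature is thus zero, and Theorem \ref{milnor} gives $R=0$.
\end{proof}

\begin{theorem}
On a Vaisman solvmanifold, $R^b(x,y)=\omega_0(x,y)\varphi$ and $\hol^b=\R\varphi$. Hence $\Hol^b(M)$ is one-dimensional and does not lie in $\SU(n)$.
\end{theorem}

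\begin{proof}
As $\varphi$ commutes with every $L_x$, Lemma \ref{flat} and \eqref{bracket} give
\[ R^b(x,y)=[L_x,L_y]-L_{[x,y]}+\eta([x,y])\varphi=\omega_0(x,y)\varphi. \]
Since $\varphi$ is parallel and $\omega_0\neq0$, Theorem \ref{AS} yields $\hol^b=\R\varphi$. The complex trace of $\varphi$ is $(n-1)i\neq0$.
\end{proof}

\section{Bismut holonomy of Hopf manifolds}\label{hopf}

We now show that Theorem \ref{main} is sharp. Write $\langle v,w\rangle=\sum_k v_k\overline{w}_k$, and give $\C^n-\{0\}$ the metric with $h=\langle\cdot,\cdot\rangle/|z|^2$. It is invariant under unitary maps and dilations. For $\lambda\in\C$ with $|\lambda|>1$, it descends to the \textit{Hopf manifold} $M_\lambda$, the quotient by the group generated by $z\mapsto\lambda z$.

Here $D$ is the Euclidean derivative, $\theta=-d\log|z|^2$ and $A=-2z$. Formula \eqref{conf-g} gives $\nabla^g_XA=-2X+\frac12g(A,A)X=0$, so $M_\lambda$ is Vaisman. By \eqref{conf-b}, a vector field $Y(t)$ along a curve $z(t)$ is $\nabla^b$-parallel exactly when
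\begin{equation}\label{ode}
|z|^2\,\dot Y=\langle z,\dot z\rangle Y+\langle Y,z\rangle\dot z-\langle Y,\dot z\rangle z.
\end{equation}
We take a unit vector $p\in\C^n$ as base point.

\begin{lemma}\label{circle}
Let $P\subseteq\C^n$ be a complex two-dimensional subspace containing $p$, and let $\mu\in\C$ with $|\mu|=1$. There is a circle through $p$ whose parallel transport is the identity on $P$ and multiplication by $\mu$ on $P^\perp$.
\end{lemma}

\begin{proof}
Write $\mu=e^{-2\pi ib^2}$ with $0<b\leq1$, and put $a=\sqrt{1-b^2}$. Choose unitary coordinates on $P$ in which $p=(a,b)$, and let $z(t)=(a,be^{it})\in P$ for $0\leq t\leq2\pi$. Then $|z|=1$ and $\langle z,\dot z\rangle=-ib^2$. Equation \eqref{ode} has the solutions
\[ z(t),\qquad w(t)=(-be^{-it},a)\in P,\qquad e^{-ib^2t}\,v\quad(v\in P^\perp). \]
This is immediate for the first and the last. For the second, $\langle w,z\rangle=0$ and $\langle w,\dot z\rangle=-iabe^{-it}$, so the right-hand side of \eqref{ode} is
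\[ -ib^2w+iabe^{-it}z=(ibe^{-it},0)=\dot w. \]
The solutions $z$ and $w$ span $P$ and are $2\pi$-periodic, while the last one goes from $v$ to $\mu v$.
\end{proof}

\begin{theorem}
For $n\geq3$ and every $\lambda\in\C$ with $|\lambda|>1$, we have $\Hol^b(M_\lambda)=\U(n-1)$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, the holonomy group fixes $A_p=-2p$. Conversely, let $F$ be a unitary map fixing $p$. Choose a unitary basis $v_1,\dots,v_{n-1}$ of $p^\perp$ with $Fv_k=e^{i\alpha_k}v_k$, and put $\beta=\frac1{n-2}\sum_k\alpha_k$. Let $\tau_k$ be the parallel transport given by Lemma \ref{circle} for $P=\Span_\C\{p,v_k\}$ and $\mu=e^{i(\beta-\alpha_k)}$. The product $\tau_1\cdots\tau_{n-1}$ fixes $p$ and multiplies $v_j$ by
\[ \exp\Big(i\sum_{k\neq j}(\beta-\alpha_k)\Big)=e^{i\alpha_j}, \]
so it equals $F$. The circles project to loops in $M_\lambda$, hence $F\in\Hol^b(M_\lambda)$.
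\end{proof}

\begin{remark}
For $n=2$ the connection is well known to be flat. Indeed, along any curve the vector $w=(-\overline z_2,\overline z_1)$ is orthogonal to $z$ and has the same length, so
\[ |z|^2\dot w=\langle\dot w,w\rangle w+\langle\dot w,z\rangle z=\langle z,\dot z\rangle w-\langle w,\dot z\rangle z. \]
By \eqref{ode}, $z$ and $w$ form a parallel complex frame on $\C^2-\{0\}$.
\end{remark}

\section{Bismut holonomy of LCK Oeljeklaus-Toma manifolds}\label{OT}

The last family shows that the Vaisman condition cannot be dropped from Theorem \ref{main}. An Oeljeklaus-Toma manifold of type $(s,1)$ \cite{OT} is a quotient $M=\Gamma\backslash G$ of a solvable Lie group, and its standard LCK structure is left invariant \cite{K}. We use the same structure as \cite{AV}, written in complex notation.

The space $(\frg,J)$ has a complex basis $A_1,\dots,A_s,C$. Put $B_k=iA_k$ and $V=\Span_\C\{A_1,\dots,A_s\}$. The non-zero brackets, which are only real bilinear, are
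\[ [A_k,B_k]=B_k,\qquad [A_k,X]=\big(-\tfrac12+ir_k\big)X\quad(X\in\C C), \]
for certain $r_k\in\R$. The metric and the vector dual to $\theta$ are given by
\[ h(A_j,A_k)=1+\delta_{jk},\quad h(A_k,C)=0,\quad h(C,C)=1,\quad A=\frac1{s+1}\sum_kA_k. \]
In particular $h(A_k,A)=1$. Thus $\eta(B_k)=1$, while $\eta$ vanishes on each $A_k$ and on $\C C$. The ideal $\frn=[\frg,\frg]=\Span_\R\{B_1,\dots,B_s\}\oplus\C C$ is abelian and $g$-orthogonal to every $A_k$.

For $u,v\in\frg$, let $u\wedge v$ denote the skew-Hermitian operator $y\mapsto h(y,v)u-h(y,u)v$. For $\zeta\in\C$ and skew-Hermitian $S$ we have
\begin{equation}\label{wedge}
(\zeta u)\wedge v=u\wedge(\overline\zeta v),\qquad [S,u\wedge v]=(Su)\wedge v+u\wedge(Sv).
\end{equation}

\begin{lemma}\label{OT-conn}
The complex linear operators $\nabla^b_x$, $x\in\frg$, are given by
\begin{gather*}
\nabla^b_{A_k}A_j=0,\qquad \nabla^b_{A_k}C=ir_kC,\\
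\nabla^b_{B_k}A_j=i(1+\delta_{jk})(A-A_j),\qquad \nabla^b_{B_k}C=-\tfrac i2C,\\
\nabla^b_X=\tfrac12\,X\wedge A\qquad(X\in\C C).
\end{gather*}
\end{lemma}

\begin{proof}
Since $A_k$ is $g$-orthogonal to $[\frg,\frg]$, the Koszul formula shows that $\nabla^g_{A_k}$ is the skew-symmetric part of $\ad_{A_k}$. This kills $A_j$ and sends $C$ to $ir_kC$. By \eqref{T}, $T^b(A_k,A_j)=T^b(A_k,C)=0$, and the first line follows.

Next, $\nabla^b_xA_j=\nabla^b_{A_j}x-[A_j,x]+T^b(x,A_j)$. With the first line and \eqref{T}, this gives
\[ \nabla^b_{B_k}A_j=-\delta_{jk}B_j-B_j+(1+\delta_{jk})JA,\qquad \nabla^b_XA_j=\tfrac12X, \]
as claimed. A skew-Hermitian operator $S$ is determined by $S|_V$ and the number $g(SC,JC)$. For $x\in\frn$ we have $g(\nabla^g_xC,JC)=0$, because $\frn$ is abelian. Hence $g(\nabla^b_xC,JC)=\frac12c(x,C,JC)=-\frac12\eta(x)$, which completes the last two lines.
\end{proof}

\begin{theorem}
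For every $s\geq1$, an Oeljeklaus-Toma manifold of type $(s,1)$ with the LCK structure above has $\Hol^b(M)=\U(s+1)$.
\end{theorem}

\begin{proof}
Let $X\in\C C$. By Lemma \ref{OT-conn} and \eqref{wedge}, $\nabla^b_{A_k}$ commutes with $\nabla^b_{B_k}$, and $[\nabla^b_{A_k},\nabla^b_X]=\nabla^b_{ir_kX}$. Therefore
\[ R^b(A_k,B_k)=-\nabla^b_{B_k},\qquad R^b(A_k,X)=\tfrac14\,X\wedge A, \]
and these operators lie in $\hol^b$ by Theorem \ref{AS}. Summing over $j$ in Lemma \ref{OT-conn} gives $\nabla^b_{B_k}A=-\frac1{s+1}B_k$, so
\[ [\nabla^b_{B_k},X\wedge A]=\big(-\tfrac i2X\big)\wedge A-\tfrac1{s+1}\,X\wedge B_k. \]
Thus $X\wedge B_k\in\hol^b$ for all $X\in\C C$ and all $k$. By \eqref{wedge}, $\hol^b$ contains $C\wedge v$ for every $v\in V$.

These are all the off-diagonal skew-Hermitian operators on $V\oplus\C C$, and they generate $\mathfrak{su}(s+1)$. Indeed, $[C\wedge u,C\wedge v]$ is traceless and block diagonal with $V$-block $-u\wedge v$, and such blocks span $\mathfrak u(V)$. Finally, $\nabla^b_{B_k}\in\hol^b$ has complex trace $-i(s+\frac12)\neq0$. Hence $\hol^b=\mathfrak u(s+1)$, and the theorem follows because $\U(s+1)$ is connected.
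\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
W. Ambrose and I. M. Singer, A theorem on holonomy, \textit{Trans. Amer. Math. Soc.} \textbf{75} (1953), 428--443.

\bibitem{AO15}
A. Andrada and M. Origlia, Locally conformally K\"ahler structures on unimodular Lie groups, \textit{Geom. Dedicata} \textbf{179} (2015), 197--216.

\bibitem{AO}
A. Andrada and M. Origlia, Vaisman solvmanifolds and relations with other geometric structures, \textit{Asian J. Math.} \textbf{24} (2020), 117--146.

\bibitem{AV}
A. Andrada and R. Villacampa, Bismut connection on Vaisman manifolds, \textit{Math. Z.} \textbf{302} (2022), 1091--1126; arXiv:2203.11291.

\bibitem{BP}
G. Barbaro and F. Pediconi, On Bismut--Ambrose--Singer manifolds, arXiv:2605.02485.

\bibitem{Bis}
J.-M. Bismut, A local index theorem for non-K\"ahler manifolds, \textit{Math. Ann.} \textbf{284} (1989), 681--699.

\bibitem{FI}
Th. Friedrich and S. Ivanov, Parallel spinors and connections with skew-symmetric torsion in string theory, \textit{Asian J. Math.} \textbf{6} (2002), 303--335.

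\bibitem{Ga}
P. Gauduchon, Hermitian connections and Dirac operators, \textit{Boll. Un. Mat. Ital. B (7)} \textbf{11} (1997), no. 2, suppl., 257--288.

\bibitem{Hano}
J. Hano, On Kaehlerian homogeneous spaces of unimodular Lie groups, \textit{Amer. J. Math.} \textbf{79} (1957), 885--900.

\bibitem{K}
H. Kasuya, Vaisman metrics on solvmanifolds and Oeljeklaus-Toma manifolds, \textit{Bull. Lond. Math. Soc.} \textbf{45} (2013), 15--26.

\bibitem{Mi}
J. Milnor, Curvatures of left invariant metrics on Lie groups, \textit{Adv. Math.} \textbf{21} (1976), 293--329.

\bibitem{MP}
A. Moroianu and G. Perri, Compact lcK manifolds with Gauduchon parallel vector fields, arXiv:2610.13657.

\bibitem{MS}
A. Moroianu and P. Schwahn, Submersion constructions for geometries with parallel skew torsion, arXiv:2409.14421.

\bibitem{NZ}
L. Ni and F. Zheng, A classification of locally Chern homogeneous Hermitian manifolds, arXiv:2301.00579.

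\bibitem{OT}
K. Oeljeklaus and M. Toma, Non-K\"ahler compact complex manifolds associated to number fields, \textit{Ann. Inst. Fourier (Grenoble)} \textbf{55} (2005), 161--171.

\bibitem{Sc}
N. Schoemann, Almost Hermitian structures with parallel torsion, \textit{J. Geom. Phys.} \textbf{57} (2007), 2187--2212.

\bibitem{ZZ1}
Q. Zhao and F. Zheng, On Hermitian manifolds with Bismut-Strominger parallel torsion, arXiv:2208.03071.

\bibitem{ZZ2}
Q. Zhao and F. Zheng, Curvature characterization of Hermitian manifolds with Bismut parallel torsion, arXiv:2407.10497.

\end{thebibliography}
\end{document}
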